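# The one-weight inequality for Bergman projections with arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega,\nu$ be arbitrary radial weights and $1<p<\infty$. We prove that the Bergman projection $P_\omega$ is bounded on $L^p_\nu$ if and only if the moment characteristic $D_p(\omega,\nu)$ is finite. More precisely,
$$D_p\le \|P_\omega\|\le C D_p^{\max(p,p')/2},$$
where $C$ is independent of both weights. This holds on the disc, on the unit ball of $\mathbb C^d$ and on $\mathbb C^d$, and the exponent is sharp already on the disc. The result answers a question of Martín-Reyes, Ortega, Peláez and Rättyä, and the more general question of Peláez, de la Rosa and Rättyä.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max(p,q)$. Let $\Omega=\{z\in\mathbb C^d:|z|<R\}$, where $R=1$ or $R=\infty$. The main case is the unit disc $\mathbb D$.

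A *radial weight* is a measurable function $\eta(z)=\eta(|z|)\ge0$ such that the measure
$$d\eta(r)=\eta(r)\,r^{2d-1}\,dr\quad\text{on }(0,R)$$
has finite moments of all nonnegative orders and gives positive mass to every interval $(r,R)$. We write $L^p_\eta$ for the weighted Lebesgue space on $\Omega$, and $L^p(\eta)$ for the Lebesgue space of this measure on $(0,R)$.

Let $\omega,\nu$ be radial weights, and let $P_\omega$ be the orthogonal projection of $L^2_\omega$ onto its holomorphic subspace. Denote by $\|P_\omega\|_{p,\nu}\in[0,\infty]$ the best constant in
$$\|P_\omega h\|_{L^p_\nu}\le C\|h\|_{L^p_\nu},\qquad h\in L^2_\omega\cap L^p_\nu. \tag{1}$$
Put $\sigma=\omega^q\nu^{1-q}$, with $\sigma=0$ where $\omega=0$ and $\sigma=\infty$ where $\nu=0<\omega$. Define
$$w(n)=\int r^{2n}\,d\omega(r),\qquad D_p(\omega,\nu)=\sup_{n=0,1,2,\dots}\frac{\|r^n\|_{L^p(\nu)}\|r^n\|_{L^q(\sigma)}}{w(n)}.$$

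On the disc, also put
$$\widetilde\eta(r)=\int_r^1s\eta(s)\,ds,\qquad A_p(\omega,\nu)=\sup_{0\le r<1}\frac{\widetilde\nu(r)^{1/p}\,\widetilde\sigma(r)^{1/q}}{\widetilde\omega(r)}.$$
The class $\widehat{\mathcal D}$ consists of the weights for which
$$\widetilde\omega(r)\le K\,\widetilde\omega\big(\tfrac{1+r}2\big),\qquad 0\le r<1, \tag{2}$$
for some $K\geq1$. Its subclass $\mathcal D$ consists of those that also satisfy $\widetilde\omega(r)\ge C\widetilde\omega(1-\frac{1-r}{C'})$ for some $C,C'>1$.

### Previous results

The best results on (1) for the disc that I am aware of are the following.

* For $\omega\in\widehat{\mathcal D}$, the condition $A_p<\infty$ is necessary. Peláez and Rättyä [PR] proved that it is sufficient if $\nu$ is reverse doubling. Martín-Reyes, Ortega, Peláez and Rättyä [MOPR, Theorem 2] proved that it is sufficient if $\nu=\omega\widetilde\omega^{\,a}$. They asked whether it is sufficient for every radial $\nu$ [MOPR, Question 1].
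* Peláez, de la Rosa and Rättyä [PRR, Proposition 1 and Theorem 2] proved that $D_p<\infty$ is always necessary, and that it is sufficient if $\nu\in\mathcal D$. They left open whether it is sufficient for every pair of radial weights.
* Li and Wang [LW] settled the case $\nu=\omega$, which is Dostanić's problem. For $p\ne2$, (1) then holds exactly when $\omega\in\widehat{\mathcal D}$. The sufficiency is from [PR].
* For $\omega\in\mathcal D$, Duan, Hong, Wang and Wang [DHWW, Theorem 3] characterized (1), even for nonradial $\nu$. This extends the Bekollé–Bonami theorem and its quantitative form due to Pott and Reguera [PoR]. For radial $\nu$, their estimate gives $\|P_\omega\|_{p,\nu}\lesssim A_p^{p^*}$.
* For exponential weights, and for classes of smooth rapidly decreasing weights, (1) holds with $\nu=\omega^{p/2}$. See [CP], [AP] and [PRR].

### New results

**Theorem 1.** *For all radial weights $\omega,\nu$ on $\Omega$ and all $1<p<\infty$,*
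$$D_p(\omega,\nu)\le\|P_\omega\|_{p,\nu}\le C_{p,d}\,D_p(\omega,\nu)^{p^*/2}.$$
*In particular, $P_\omega$ is bounded on $L^p_\nu$ if and only if $D_p(\omega,\nu)<\infty$.*

The upper bound is the new part. It assumes no doubling, smoothness or positivity, and it answers the question in [PRR]. On the disc, $D_p<\infty$ implies $L^p_\nu\subset L^1_\omega$, and the proof bounds the usual integral operator $P_\omega$ on all of $L^p_\nu$.

**Theorem 2.** *Let $\Omega=\mathbb D$ and $\omega\in\widehat{\mathcal D}$. There are $c,C>0$, depending only on $p$ and the constant $K$ in (2), such that every radial weight $\nu$ satisfies*
$$c\,A_p(\omega,\nu)\le\|P_\omega\|_{p,\nu}\le C A_p(\omega,\nu)^{p^*/2}.$$
*For every such $\omega$ and every $p$, the exponent $p^*/2$ cannot be lowered, either here or in Theorem 1.*

This answers [MOPR, Question 1] affirmatively. Even for $\omega\equiv1$, it shows that the Pott–Reguera exponent is exactly halved when the weight is radial.

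The next application requires no regularity of $\Delta\varphi$.

**Corollary 3.** *Let $\omega=e^{-2\varphi}$ be a radial weight and let $\nu=e^{-p\varphi}$.*

*(a) If $\varphi$ is a convex function of $r\in(0,R)$, then $\|P_\omega\|_{p,\nu}\le C_{p,d}$.*

*(b) If $\Omega=\mathbb D$ and $\varphi$ is subharmonic and bounded below, then $\|P_\omega\|_{p,\nu}<\infty$.*

### Method

We cut the frequency axis into blocks on which $t\mapsto\log\|r^t\|_{L^p(\nu)}$ is affine up to a bounded error, and do the same for $\sigma$. The moment condition controls how the two partitions interlace. On the intersection of two blocks, the projection reduces to a log-concave Fourier multiplier.

Decomposing Taylor series into blocks adapted to a weight is an established idea. It is used for doubling weights in [MOPR], following work of Pavlović and of Peláez and Rättyä, and for general radial weights by Lusky [L] and Harutyunyan–Lusky [HL]. The version needed here is proved from scratch.

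## 2. Classical tools

Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb T,d\theta/2\pi)$. Write $M_\lambda$ for the Fourier multiplier with symbol $\lambda$. For $E\subset\mathbb R$, let $S_E$ be the Fourier projection onto $E\cap\mathbb Z$. In Sections 2–5, implicit constants depend only on $p$ unless stated otherwise.

**(F1)** By M. Riesz's theorem, the projections $S_E$ onto intervals are uniformly bounded on $L^p(\mathbb T)$. Suppose $\lambda$ is positive and log-concave on a finite interval of integers and zero elsewhere. Its superlevel sets are intervals, and $M_\lambda=\int_0^{\max\lambda}S_{\{\lambda>y\}}\,dy$. Hence
$$\|M_\lambda h\|_p\lesssim(\max\lambda)\|h\|_p.$$

**(F2)** The Marcinkiewicz multiplier theorem [Z, Chapter XV] states that
$$\|M_\lambda\|_{L^p\to L^p}\lesssim\sup_n|\lambda(n)|+\sup_{j\ge0}\sum_{2^j\le|n|<2^{j+1}}|\lambda(n+1)-\lambda(n)|.$$

**(F3)** Rubio de Francia's inequality ([RdF]; see [KP] for the circle) states that $\|(\sum_E|S_Eh|^2)^{1/2}\|_p\lesssim\|h\|_p$ for $p\ge2$ and any family of disjoint intervals $E$. In particular,
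$$\sum_E\|S_Eh\|_p^p\lesssim\|h\|_p^p\qquad(p\ge2).$$

**(F4)** For $q\le2$ and finitely many functions $h_j$, the inequalities of Minkowski and Khintchine give
$$\Big(\sum_j\|h_j\|_q^2\Big)^{1/2}\le\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_q\lesssim\max_{\varepsilon_j=\pm1}\Big\|\sum_j\varepsilon_jh_j\Big\|_q.$$

## 3. Blocks for an arbitrary weight

**Lemma 4.** *Let $\nu$ be a radial weight and $\alpha(t)=\log\|r^t\|_{L^p(\nu)}$ for $t\ge0$. There is a partition $\mathcal I$ of $[0,\infty)$ into intervals $[t_k,t_{k+1})$, with $t_k\to\infty$, and there are affine functions $\alpha_I$ and functions $U_I\geq0$ on $(0,R)$, for $I\in\mathcal I$, with the following properties.*

*(i) For $t\in I$ and $0<r<R$,*
$$\alpha(t)\le\alpha_I(t)\le\alpha(t)+2,\qquad r^t\le e^{\alpha_I(t)}U_I(r).$$

*(ii) If a finite set $E$ meets $m\geq1$ intervals of $\mathcal I$, then every affine function $\ell$ satisfies*
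$$\max_E(\alpha-\ell)-\min_E(\alpha-\ell)\ge m-4.$$

*(iii) For all numbers $c_I\ge0$ and measurable functions $\Phi\ge0$,*
$$\Big\|\sum_Ic_IU_I\Big\|_{L^p(\nu)}^p\lesssim\sum_Ic_I^p,\qquad \sum_I\Big(\int U_I\Phi\,d\nu\Big)^q\lesssim\int\Phi^q\,d\nu.$$

**Proof.** The function $\alpha$ is continuous, and it is convex by Hölder's inequality. Set
$$u_t(r)=r^te^{-\alpha(t)},\qquad\delta(s,t)=\frac{\alpha(s)+\alpha(t)}2-\alpha\Big(\frac{s+t}2\Big).$$
Then $\|u_t\|_{L^p(\nu)}=1$ and
$$\int(u_su_t)^{p/2}\,d\nu=e^{-p\delta(s,t)}. \tag{3}$$
For $s\le t\le v$ we have
$$\delta(s,v)-\delta(s,t)-\delta(t,v)=\alpha\big(\tfrac{s+t}2\big)+\alpha\big(\tfrac{t+v}2\big)-\alpha(t)-\alpha\big(\tfrac{s+v}2\big)\ge0. \tag{4}$$
The inequality follows from convexity, because the last two arguments lie between the first two and have the same sum.

Fix $s\ge0$ and $\rho<R$. Since $\nu$ has positive mass arbitrarily close to $R$, we have $\int_0^\rho u_t^p\,d\nu\to0$ as $t\to\infty$. Splitting (3) at $\rho$ and using Cauchy–Schwarz gives
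$$\limsup_{t\to\infty}e^{-p\delta(s,t)}\le\Big(\int_\rho^Ru_s^p\,d\nu\Big)^{1/2}.$$
Letting $\rho\uparrow R$ shows that $\delta(s,t)\to\infty$ as $t\to\infty$.

We can therefore choose $0=t_0<t_1<\cdots$ with $\delta(t_k,t_{k+1})=1$. Continuity of $\alpha$ forces $t_k\to\infty$. By (4),
$$\delta(t_j,t_k)\ge|j-k|. \tag{5}$$
For $I=[t_k,t_{k+1})$, let $\alpha_I$ be the affine function agreeing with $\alpha$ at both endpoints, and put $U_I=\max(u_{t_k},u_{t_{k+1}})$.

(i) On $\overline I$, the function $\alpha_I-\alpha$ is nonnegative and concave, and it equals $1$ at the midpoint. Hence it is at most $2$. The function $t\mapsto r^te^{-\alpha_I(t)}$ is monotone, so its maximum on $\overline I$ is $U_I(r)$.

(ii) The convex function $\psi=\alpha-\ell$ is nonincreasing to the left of some $t^*\in[0,\infty]$ and nondecreasing to its right. If $[t_k,t_{k+1}]$ lies on one side of $t^*$, then
$$1=\frac{\psi(t_k)+\psi(t_{k+1})}2-\psi\Big(\frac{t_k+t_{k+1}}2\Big)\le\frac{|\psi(t_{k+1})-\psi(t_k)|}2. \tag{6}$$
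We may assume $m>4$. Choose $m$ points of $E$ in distinct blocks. At least $m/2$ of them lie on one side of $t^*$, and at least $m/2-2$ whole blocks lie between the first and the last of these. By (6) and monotonicity, the values of $\psi$ at these two points differ by at least $m-4$.

(iii) Fix $r$ and apply (6) with $\ell(t)=t\log r$, so that $u_t(r)=e^{-\psi(t)}$. Along the nodes $t_k\le t^*$, the numbers $u_{t_k}(r)$ increase by a factor of at least $e^2$ at each step. Along the remaining nodes they decrease by at least this factor. Thus, for every $k_0$,
$$\sum_{k\le k_0}u_{t_k}(r)^{q/2}\lesssim\max_{k\le k_0}u_{t_k}(r)^{q/2}.$$
With all indices at most $k_0$, Hölder's inequality gives
$$\Big(\sum_kc_ku_{t_k}\Big)^p\le\Big(\sum_kc_k^pu_{t_k}^{p/2}\Big)\Big(\sum_ju_{t_j}^{q/2}\Big)^{p/q}\lesssim\sum_{k,j}c_k^p\,(u_{t_k}u_{t_j})^{p/2}.$$
By (3) and (5), the integral of the last sum is at most $\sum_{k,j}c_k^pe^{-p|j-k|}\lesssim\sum_kc_k^p$. Let $k_0\to\infty$ and use $U_I\le u_{t_k}+u_{t_{k+1}}$. This proves the first inequality in (iii). The second is its dual. ∎

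## 4. How the two partitions interlace

Assume $D=D_p(\omega,\nu)<\infty$. Then $\sigma$ is a radial weight and $\omega=\nu^{1/p}\sigma^{1/q}$ almost everywhere. Put
$$\alpha(t)=\log\|r^t\|_{L^p(\nu)},\qquad\beta(t)=\log\|r^t\|_{L^q(\sigma)}.$$
We have
$$\int\phi\psi\,d\omega\le\|\phi\|_{L^p(\nu)}\|\psi\|_{L^q(\sigma)}\qquad(\phi,\psi\ge0) \tag{7}$$
and
$$e^{\alpha(n)+\beta(n)}\le D\,w(n)\qquad(n=0,1,\dots). \tag{8}$$
These are the only relations between the weights used in Lemmas 5 and 6 and Proposition 7. They are symmetric under $(\nu,p)\leftrightarrow(\sigma,q)$.

Apply Lemma 4 to $(\nu,p)$, obtaining $\mathcal I,\alpha_I,U_I$. Apply it to $(\sigma,q)$, obtaining $\mathcal J,\beta_J,V_J$. For a set $E$, let
$$\mathcal J(E)=\{J\in\mathcal J:J\cap E\cap\mathbb Z\ne\emptyset\}.$$

Fix $I\in\mathcal I$ containing an integer. Write $I\cap\mathbb Z=\{n_-,\dots,n_+\}$ and $c=(n_-+n_+)/2$. Partition $I\cap\mathbb Z$ into the endpoint singletons and the nonempty sets among
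$$\{n\le c:2^j\le n-n_-<2^{j+1}\},\qquad\{n>c:2^j\le n_+-n<2^{j+1}\},\qquad j\ge0.$$
Call the members of this partition *pieces*. Each piece $L$ consists of consecutive integers. For $n,n'\in L$ we have $|n-n'|\le\min(n-n_-,n_+-n)$, and so
$$2n-n'\in I. \tag{9}$$
Put $m_L=\#\mathcal J(L)$.

**Lemma 5.** *Uniformly in $I$,*
$$\#\mathcal J(I)\lesssim D^p,\qquad\sum_{L:\,m_L\ge2}e^{p\,m_L}\lesssim D^p.$$

**Proof.** Let $\gamma_J=\int U_IV_J\,d\omega$. For $c_J\ge0$, (7) and Lemma 4(iii) give
$$\sum_Jc_J\gamma_J\le\|U_I\|_{L^p(\nu)}\Big\|\sum_Jc_JV_J\Big\|_{L^q(\sigma)}\lesssim\Big(\sum_Jc_J^q\Big)^{1/q}.$$
Hence
$$\sum_J\gamma_J^p\lesssim1. \tag{10}$$

Let $n,n'$ belong to the same piece, and let $J\in\mathcal J$ contain $n'$. By (8), (9) and Lemma 4(i),
$$e^{\alpha_I(n)-2+\beta(n)}\le D\int r^{2n-n'}r^{n'}\,d\omega\le D\,e^{\alpha_I(2n-n')+\beta(n')+2}\,\gamma_J.$$
Since $\alpha_I(2n-n')=2\alpha_I(n)-\alpha_I(n')$, this says
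$$\exp\big[(\beta-\alpha_I)(n)-(\beta-\alpha_I)(n')\big]\le e^4D\gamma_J. \tag{11}$$

Taking $n=n'$ gives $\gamma_J\ge e^{-4}/D$ for every $J\in\mathcal J(I)$. Together with (10), this proves the first estimate.

Next, let $n$ and $n'$ respectively maximize and minimize $\beta-\alpha_I$ on a piece $L$. Lemma 4(ii), applied to $\beta$, and (11) yield a block $J_L\in\mathcal J(L)$ with
$$e^{m_L}\le e^8D\gamma_{J_L}.$$
If $m_L\ge2$, then $L$ meets $J_L$ without being contained in it. For a given interval $J$, at most two pieces have this property. The second estimate now follows from (10). ∎

**Lemma 6.** *If $p\ge2$, then for every $I\in\mathcal I$ and $h\in L^q(\mathbb T)$,*
$$\Big(\sum_{J\in\mathcal J}\|S_{I\cap J}h\|_q^q\Big)^{1/q}\lesssim D^{p/2-1}\|h\|_q.$$

**Proof.** For $p=2$ this is Bessel's inequality. Assume that $p>2$ and that $I$ contains an integer. Define $s$ by
$$\frac1s=\frac1q-\frac12=\frac12-\frac1p.$$
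All sums over $J$ below run over $\mathcal J(I)$. Put $\kappa_J=\max\{m_L:J\in\mathcal J(L)\}$. By Lemma 5,
$$\sum_J\kappa_J^s\le\#\mathcal J(I)+\sum_{L:\,m_L\ge2}m_L^{s+1}\lesssim D^p. \tag{12}$$

For arbitrary signs $\varepsilon_J$, consider the symbol
$$\lambda=\sum_J\varepsilon_J\kappa_J^{-1}\mathbf 1_{I\cap J}.$$
On a piece $L$ it is bounded by $1/m_L$ and has at most $m_L-1$ jumps. So its variation on $L$ is at most $2$.

Split $\lambda$ into its restrictions to $n\le c$ and $n>c$, and translate these by $-n_-$ and $-n_+$ respectively. Translation preserves multiplier norms. Both resulting symbols are bounded by $1$ and have uniformly bounded variation on dyadic blocks. Thus (F2) gives $\|M_\lambda\|_{L^q\to L^q}\lesssim1$. By (F4),
$$\Big(\sum_J\kappa_J^{-2}\|S_{I\cap J}h\|_q^2\Big)^{1/2}\lesssim\|h\|_q.$$
Hölder's inequality and (12) now give
$$\Big(\sum_J\|S_{I\cap J}h\|_q^q\Big)^{1/q}\lesssim\Big(\sum_J\kappa_J^s\Big)^{1/s}\|h\|_q\lesssim D^{p/s}\|h\|_q.$$
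Finally, $p/s=p/2-1$. ∎

## 5. Proof of Theorem 1

For a function $f$ on $(0,R)\times\mathbb T$, write $f_r=f(r,\cdot)$. Let $\mathcal L^p(\eta)$ be the space with norm $(\int\|f_r\|_p^p\,d\eta(r))^{1/p}$. We keep the assumption $D<\infty$ and the notation of Section 4.

**Proposition 7.** *For $f\in\mathcal L^p(\sigma)$ and $g\in\mathcal L^q(\nu)$, put*
$$F(n)=\int r^n\widehat{f_r}(n)\,d\sigma(r),\qquad G(n)=\int r^n\widehat{g_r}(n)\,d\nu(r).$$
*Then, uniformly in $N$,*
$$\Big|\sum_{n=0}^N\frac{F(n)\overline{G(n)}}{w(n)}\Big|\lesssim D^{p^*/2}\|f\|_{\mathcal L^p(\sigma)}\|g\|_{\mathcal L^q(\nu)}.$$

**Proof.** By symmetry we may assume $p\ge2$. Define trigonometric polynomials
$$F_J=\sum_{n\in J\cap\mathbb Z}e^{-\beta_J(n)}F(n)e^{in\theta},\qquad G_I=\sum_{n\in I\cap\mathbb Z}e^{-\alpha_I(n)}G(n)e^{in\theta}.$$
For fixed $r$, the symbol $n\mapsto r^ne^{-\beta_J(n)}\mathbf 1_J(n)$ is log-affine on $J$. By Lemma 4(i), it is at most $V_J(r)$. Hence (F1) and Minkowski's inequality give
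$$\|F_J\|_p\lesssim\int V_J(r)\|f_r\|_p\,d\sigma(r).$$
In the same way, $\|G_I\|_q\lesssim\int U_I(r)\|g_r\|_q\,d\nu(r)$. By Lemma 4(iii),
$$\sum_J\|F_J\|_p^p\lesssim\|f\|_{\mathcal L^p(\sigma)}^p,\qquad\sum_I\|G_I\|_q^q\lesssim\|g\|_{\mathcal L^q(\nu)}^q. \tag{13}$$

Now let
$$\lambda_{I,J}(n)=\frac{e^{\alpha_I(n)+\beta_J(n)}}{w(n)}\quad\text{for }n\in I\cap J\cap[0,N],$$
and let $\lambda_{I,J}(n)=0$ otherwise. The sequence $w$ is log-convex by Cauchy–Schwarz, so $\lambda_{I,J}$ is log-concave on its support. By Lemma 4(i) and (8), it is at most $e^4D$. Parseval's identity, (F1) and Hölder's inequality give
$$
\begin{aligned}
\Big|\sum_{n=0}^N\frac{F(n)\overline{G(n)}}{w(n)}\Big|
&=\Big|\sum_{I,J}\big\langle M_{\lambda_{I,J}}S_IF_J,\;S_JG_I\big\rangle_{L^2(\mathbb T)}\Big|\\
&\lesssim D\Big(\sum_J\sum_I\|S_IF_J\|_p^p\Big)^{1/p}\Big(\sum_I\sum_J\|S_JG_I\|_q^q\Big)^{1/q}.
\end{aligned}
$$
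Apply (F3) to the first inner sum. Apply Lemma 6 to the second, noting that $S_JG_I=S_{I\cap J}G_I$. The last expression is then at most a constant times
$$D\cdot D^{p/2-1}\Big(\sum_J\|F_J\|_p^p\Big)^{1/p}\Big(\sum_I\|G_I\|_q^q\Big)^{1/q}.$$
Now (13) completes the proof. ∎

For $h\in\mathcal L^p(\nu)$, define
$$T_Nh(r,\theta)=\sum_{n=0}^N\frac{r^ne^{in\theta}}{w(n)}\int s^n\widehat{h_s}(n)\,d\omega(s).$$
Put $f=h\omega/\sigma$ where $\omega>0$, and $f=0$ elsewhere. Then $f\sigma=h\omega$ and $|f|^p\sigma\le|h|^p\nu$. The sum in Proposition 7 equals $\int\langle(T_Nh)_r,g_r\rangle\,d\nu(r)$. Taking the supremum over $g$ gives
$$\|T_Nh\|_{\mathcal L^p(\nu)}\lesssim D^{p^*/2}\|h\|_{\mathcal L^p(\nu)}. \tag{14}$$

**The upper bound for $d=1$.** In polar coordinates, $T_Nh$ is the $N$-th Taylor polynomial of $P_\omega h$. These polynomials converge pointwise to $P_\omega h$, so (14) and Fatou's lemma give the bound. On the disc this applies to every $h\in L^p_\nu$, since then $h\in L^1_\omega$ by Hölder's inequality.

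**The upper bound for $d>1$.** Let $\mathbb S$ be the unit sphere with normalized surface measure. Let $Q_n$ be the orthogonal projection of $L^2(\mathbb S)$ onto the holomorphic homogeneous polynomials of degree $n$. Take $h\in L^2_\omega\cap L^p_\nu$ and write $h_s(\xi)=h(s\xi)$. Integration in polar coordinates shows that the $N$-th Taylor polynomial of $P_\omega h$ is
$$\Pi_Nh(r\xi)=\sum_{n=0}^N\frac{r^n}{w(n)}\int s^n(Q_nh_s)(\xi)\,d\omega(s).$$

The Cauchy–Szegő projection $\mathcal C=\sum_nQ_n$ is bounded on $L^p(\mathbb S)$ by the Korányi–Vági theorem [Ru, Section 6.3]. Set $H^\xi(s,\theta)=(\mathcal Ch_s)(e^{i\theta}\xi)$. For $n\geq0$ and almost every $(s,\xi)$, the $n$-th Fourier coefficient of $H^\xi(s,\cdot)$ is $(Q_nh_s)(\xi)$. Consequently, for almost every $\xi$,
$$\Pi_Nh(re^{i\theta}\xi)=T_NH^\xi(r,\theta).$$
Apply (14) to $H^\xi$, raise to the power $p$, and integrate over $\xi$. Rotation invariance and the boundedness of $\mathcal C$ give
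$$\|\Pi_Nh\|_{L^p_\nu}\le C_{p,d}D^{p^*/2}\|h\|_{L^p_\nu}.$$
Fatou's lemma again gives the bound for $P_\omega$.

**The lower bound.** This is the testing argument of [PRR], and here we do not assume $D<\infty$. Take $h(s\xi)=\phi(s)\xi_1^n$ with $\phi\ge0$ bounded. Then
$$P_\omega h(z)=\frac{z_1^n}{w(n)}\int\phi(s)s^n\,d\omega(s).$$
If $\|P_\omega\|_{p,\nu}<\infty$, cancelling $\|\xi_1^n\|_{L^p(\mathbb S)}$ in (1) yields
$$\|r^n\|_{L^p(\nu)}\int\phi(s)s^n\,d\omega(s)\le\|P_\omega\|_{p,\nu}\,w(n)\,\|\phi\|_{L^p(\nu)}.$$
By the converse of Hölder's inequality, the supremum of the integral over such $\phi$ with $\|\phi\|_{L^p(\nu)}\le1$ is $\|r^n\|_{L^q(\sigma)}$, whether finite or infinite. Thus $D_p(\omega,\nu)\le\|P_\omega\|_{p,\nu}$. ∎

## 6. Proof of Theorem 2

In this section $\Omega=\mathbb D$, and implicit constants depend only on $p$ and $K$.

### The estimates

By Theorem 1, it suffices to prove $D_p\asymp A_p$. That these quantities are finite simultaneously is shown in [PRR]. We need constants independent of $\nu$.

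Let $r_j=1-2^{-j}$, and suppose $2^{k-1}\le n<2^k$ with $k\ge1$. On $[r_k,1)$ we have $1/4\le r^n\le1$. On $[r_j,r_{j+1})$ with $j<k$ we have $r^n\le\exp(-2^{k-j-2})$. Put $\epsilon_0=1$ and $\epsilon_i=\exp(-2^{i-2})$ for $i\ge1$. Then every radial weight $\eta$ and every $b\ge1$ satisfy
$$\tfrac14\,\widetilde\eta(r_k)^{1/b}\le\|r^n\|_{L^b(\eta)}\le\sum_{j=0}^k\epsilon_{k-j}\,\widetilde\eta(r_j)^{1/b}. \tag{15}$$
By (2), $\widetilde\omega(r_j)\le K^{k-j}\widetilde\omega(r_k)$ for $j\le k$. Taking $\eta=\omega$ and $b=2$ gives
$$w(n)\asymp\widetilde\omega(r_k). \tag{16}$$

Using (15) for $\nu$ and $\sigma$, and the monotonicity of tails, we obtain
$$
\begin{aligned}
\|r^n\|_{L^p(\nu)}\|r^n\|_{L^q(\sigma)}
&\le A_p\sum_{i,j=0}^k\epsilon_{k-i}\epsilon_{k-j}\,\widetilde\omega(r_{\min(i,j)})\\
&\le A_p\,\widetilde\omega(r_k)\Big(\sum_{i\ge0}\epsilon_iK^i\Big)^2\lesssim A_p\,w(n).
\end{aligned}
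$$
The quotient in $D_p$ at $n=0$ equals the quotient in $A_p$ at $r=0$. Hence $D_p\lesssim A_p$.

Conversely, let $r_k\le r<r_{k+1}$. If $k\ge1$, apply (15) and (16) with $n=2^{k-1}$ to get
$$\widetilde\nu(r)^{1/p}\widetilde\sigma(r)^{1/q}\le16D_p\,w(n)\lesssim D_p\,\widetilde\omega(r_k)\le KD_p\,\widetilde\omega(r).$$
For $k=0$ the same holds with $n=0$. Thus $A_p\lesssim D_p$.

### Sharpness

Normalize $\widetilde\omega(0)=1$, and first suppose $p\ge2$. For an integer $N\geq1$, take
$$\nu=\omega\,\widetilde\omega^{\,1/N-1}.$$
Then $\widetilde\nu=N\widetilde\omega^{1/N}$ and $\widetilde\sigma=\widetilde\omega^{\,b}/b$, where $b=1+(1-1/N)(q-1)\in[1,q]$. Therefore
$$D_p\asymp A_p=N^{1/p}b^{-1/q}\asymp N^{1/p}.$$

Put $\rho_0=0$ and choose $\rho_k$ with $\widetilde\omega(\rho_k)=(2K)^{-k}$. By (2), $\rho_{k+1}>(1+\rho_k)/2$. So the integers $n_k=\lfloor1/(1-\rho_k)\rfloor$ are distinct, and $\rho_k^{n_k}\ge1/4$ for $k\ge1$. If $2^{j-1}\le n_k<2^j$, then $\rho_k<r_j$. Hence (16) gives $w(n_k)\lesssim\widetilde\omega(\rho_k)$.

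Consider
$$h(re^{i\theta})=\sum_{k=1}^N\mathbf 1_{[\rho_k,\rho_{k+1})}(r)\,e^{in_k\theta}.$$
Since $|h|\le1$, we have $\|h\|_{L^p_\nu}^p\lesssim\widetilde\nu(0)=N$. Moreover, $P_\omega h=\sum_{k=1}^Nc_kz^{n_k}$, where
$$c_k=\frac1{w(n_k)}\int_{\rho_k}^{\rho_{k+1}}r^{n_k}\,d\omega\ge\frac{\widetilde\omega(\rho_k)}{8\,w(n_k)}\gtrsim1.$$
For $r\ge\rho_N$, it follows that $\|(P_\omega h)_r\|_p\ge\|(P_\omega h)_r\|_2\gtrsim N^{1/2}$. Since $\widetilde\nu(\rho_N)=N/(2K)$, we get $\|P_\omega h\|_{L^p_\nu}^p\gtrsim N^{p/2+1}$. Thus
$$\|P_\omega\|_{p,\nu}\gtrsim N^{1/2}\asymp A_p^{p/2}\asymp D_p^{p/2}.$$
Letting $N\to\infty$ proves sharpness for $p\ge2$.

In this example $\omega,\nu,\sigma$ have the same zero set, so $L^q_\sigma$ is the dual of $L^p_\nu$ under the $L^2_\omega$ pairing. Self-adjointness of $P_\omega$ gives $\|P_\omega\|_{q,\sigma}=\|P_\omega\|_{p,\nu}$. Also $A_q(\omega,\sigma)=A_p(\omega,\nu)$ and $D_q(\omega,\sigma)=D_p(\omega,\nu)$. This proves sharpness for exponents below $2$. ∎

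## 7. Proof of Corollary 3

Here $\sigma=e^{-q\varphi}$. On any measure space, a function $k\geq0$ satisfies
$$\|k\|_{L^p}\|k\|_{L^q}\le\|k\|_{L^\infty}\|k\|_{L^1}. \tag{17}$$

(a) The function $k(r)=r^ne^{-\varphi(r)}$ is log-concave. For $0<\rho<R$, the substitution $u=(r+\rho)/2$, for which $r\le2u$, gives
$$k(\rho)\int_0^Rk(r)r^{2d-1}\,dr\le\int_0^Rk\big(\tfrac{r+\rho}2\big)^2r^{2d-1}\,dr\le4^dw(n).$$
By (17), $\nu$ has finite moments and $D_p\le4^d$. Apply Theorem 1.

(b) Since $\varphi$ is radial and subharmonic, $x\mapsto\varphi(e^x)$ is convex on $(-\infty,0)$. Thus $k(x)=e^{nx-\varphi(e^x)}$ is log-concave there. The same midpoint argument, now with Lebesgue measure, gives $\|k\|_{L^\infty}\|k\|_{L^1(dx)}\le2\|k\|_{L^2(dx)}^2$. For $r=e^x$ we have $r\,dr=e^{2x}dx\le dx$. So for $n\ge1$, (17) yields
$$\|r^n\|_{L^p(\nu)}\|r^n\|_{L^q(\sigma)}\le2\int_{-\infty}^0k^2\,dx=2w(n-1)\le2\,\frac{w(0)}{w(1)}\,w(n).$$
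The last step uses the log-convexity of $w$. The term $n=0$ is finite because $\varphi$ is bounded below. Hence $D_p<\infty$, and Theorem 1 applies. ∎
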